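# Gaussian fluctuations of Wigner eigenvalues, one row at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof that a bulk eigenvalue of a Wigner matrix has Gaussian fluctuations on the scale $\sqrt{\log N}/N$. We reveal the matrix one row at a time while moving the spectral parameter along a straight line. This expresses the centered eigenvalue counting function as an explicit martingale plus an error bounded in $L^1$. The only probabilistic results quoted are the martingale central limit theorem and a textbook moment inequality for quadratic forms.

## 1. Introduction

A *Wigner matrix* is an $N\times N$ Hermitian matrix $H=N^{-1/2}(x_{jl})$ whose entries $x_{jl}$, $j\le l$, are independent and centered, with
$$\mathbb E|x_{jl}|^2=1\quad(j<l),\qquad \mathbb E|x_{jl}|^p\le\mu_p\quad(j\le l,\ p\ge1).$$
Either the entries are real ($\beta=1$), or $\mathbb E x_{jl}^2=0$ for $j<l$ (the complex Hermitian case, $\beta=2$). They need not be identically distributed, and the diagonal variances are not prescribed.

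Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues, and let $\mathcal N(E)=\#\{j:\lambda_j\le E\}$. Let $F$ be the distribution function of the semicircle density $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Define $\gamma_i$ by $F(\gamma_i)=i/N$.

**Theorem 1.** *Fix $\kappa>0$. If $\kappa N\le i=i_N\le(1-\kappa)N$ and $|E_N|\le2-\kappa$, then each of*
$$\frac{N(\lambda_i-\gamma_i)}{\sqrt{\log N/(1-\gamma_i^2/4)}}\qquad\text{and}\qquad\frac{\pi\,(\mathcal N(E_N)-NF(E_N))}{\sqrt{\log N}}$$
*converges in distribution to a centered Gaussian of variance $1/\beta$.*

This contains the main theorem of Landon and Sosoe [LS, Theorem 1.1] in both symmetry classes, and their Corollary 1.2. Their further results, such as those on $\beta$-ensembles and on the expansion of $\mathbb E\lambda_i$, are not treated here.

### Previous proofs

Gustavsson [G] proved the theorem for the GUE using its determinantal structure. O'Rourke [O] deduced the GOE case through the Forrester–Rains relations. The four moment theorem extended these results to matrices matching four Gaussian moments [TV1, O, DV].

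The general case is due to Landon and Sosoe [LS] and, independently and for subgaussian entries, to Bourgade and Mody [BM]. Landon, Lopatto and Sosoe [LLS] extended it to variance profiles. These are all the proofs for general entries that I know. Each combines five ingredients:

1. the local semicircle law and eigenvalue rigidity;
2. a coupling of Dyson Brownian motions, analyzed by homogenization or by a stochastic advection equation;
3. fluctuation results for mesoscopic linear statistics;
4. a moment comparison that removes the Gaussian component;
5. the theorem for the GOE or GUE.

### What is new

The proof below uses none of ingredients 2–5, and it proves the Gaussian case along with all the others. In place of ingredient 1 it needs only a weak resolvent estimate, which we prove from scratch in Section 3.

The main step is the martingale representation in Proposition 3. The proof of Theorem 1 ends in Section 5. Section 6 is an optional addendum showing that the same argument needs only $4+\alpha$ moments, for any $\alpha>0$. To my knowledge, the representation and this extension are new.

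### Sources of ideas

Row-by-row martingales for determinants go back to Girko. For tridiagonal models of the Gaussian ensembles, martingale approximations appear in [TV2, LP]. Our moving spectral parameter is a discrete analogue of the method of characteristics for matrix flows in continuous time [HL, vSW]. Campbell [C] applies that method to the counting function of a Gaussian flow.

Local laws sharper than Proposition 2 are known [CMS, GNT]. From that line of work we borrow the comparison of scales in (2) and the leave-one-out argument in Step 3 of Section 3. Step 2 replaces the usual induction on scales by a single inequality.

## 2. Tools

Constants $C$ may depend on the $\mu_p$ and on the fixed parameters $\kappa,c,p,q$. They never depend on the dimension or on the spectral parameter. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

**Resolvents.** For $\eta=\operatorname{Im}z>0$, put $G=(H-z)^{-1}$ and $s=N^{-1}\operatorname{tr}G$. Let $H^{(j)}$ be $H$ without row and column $j$. Let $G^{(j)}$ be its resolvent, and put $s^{(j)}=N^{-1}\operatorname{tr}G^{(j)}$. Let $a_j$ be column $j$ of $H$ without its diagonal entry. The spectral theorem, Schur's formula and Cramer's rule give
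$$GG^*=\frac{\operatorname{Im}G}{\eta},\qquad \frac1{G_{jj}}=H_{jj}-z-a_j^*G^{(j)}a_j=\frac{\det(H-z)}{\det(H^{(j)}-z)}.\tag{1}$$
Hence $\operatorname{tr}G-\operatorname{tr}G^{(j)}=\partial_z\log G_{jj}=(G^2)_{jj}/G_{jj}$. This has modulus at most $1/\eta$, because $|(G^2)_{jj}|\le(GG^*)_{jj}\le|G_{jj}|/\eta$. This bound and its integral in $\eta$ give
$$|s-s^{(j)}|\le\frac1{N\eta},\qquad |G_{jj}(x+\mathrm i\eta)|\le K\,|G_{jj}(x+\mathrm iK\eta)|\quad(K\ge1).\tag{2}$$

**Quadratic forms.** Let $x$ be a vector of independent variables satisfying our assumptions on the off-diagonal $x_{jl}$. For a deterministic matrix $B$ and $p\ge2$,
$$\|x^*Bx-\operatorname{tr}B\|_p\le C(\operatorname{tr}BB^*)^{1/2},\tag{3}$$
where $C$ depends only on $p$ and $\mu_{2p}$ [BS, Lemma B.26]. For deterministic $B,B'$, assumed symmetric when $\beta=1$, expanding the product gives
$$\mathbb E(x^*Bx-\operatorname{tr}B)(x^*B'x-\operatorname{tr}B')=\frac2\beta\operatorname{tr}BB'+\sum_j\Big(\mathbb E|x_j|^4-1-\frac2\beta\Big)B_{jj}B'_{jj}.\tag{4}$$

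**Martingale central limit theorem** [B, Theorem 35.12]. For each $N$, let $(Y_{N,k})_k$ be real martingale differences. Suppose that the sum of their conditional variances tends in probability to a constant $\sigma^2>0$, and that $\sum_k\mathbb E|Y_{N,k}|^p\to0$ for some $p>2$. Then $\sum_kY_{N,k}$ converges in distribution to a centered Gaussian of variance $\sigma^2$.

## 3. A resolvent estimate

Let $m=m(z)$ be the root of $m^2+zm+1=0$ with $|m|<1$. It is analytic in the upper half-plane, with $\operatorname{Im}m>0$ and $m'=m^2/(1-m^2)$. Fix $c\in(0,1)$ and set
$$b(z)=\operatorname{Im}(z+m),\qquad D_c=\{z:\ b(z)\ge c,\ N\eta\ge c\},\qquad M=N\min(\eta,1).$$
Since $\partial_\eta b=\operatorname{Re}\frac1{1-m^2}>0$, moving a point of $D_c$ upward keeps it in $D_c$. On $D_c$ we have $M\ge c$. We also have $|1-m^2|=|m||z+2m|\ge c|m|$ and $|1-m^2|\ge1-|m|^2$, so
$$|1-m^2|\ge c/2.\tag{5}$$

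**Proposition 2.** *For every $p\ge2$, uniformly in $N\ge1$, $j$ and $z\in D_c$,*
$$\|G_{jj}\|_p\le C,\qquad \|s-m\|_p\le CM^{-1/2},$$
$$\mathbb E|s-m|^2\le CM^{-3/2},\qquad \mathbb E|s'(z)|\le C(1+NM^{-3/2}).$$

**Proof.** Write $\langle y_j\rangle=N^{-1}\sum_jy_j$, and set
$$\delta=s-m,\qquad \xi_j=a_j^*G^{(j)}a_j-s^{(j)}-H_{jj},\qquad \varepsilon_j=\xi_j+s^{(j)}-s.$$
Schur's formula reads
$$1/G_{jj}=-z-s-\varepsilon_j=1/m-\delta-\varepsilon_j.\tag{6}$$

*Step 1: an inequality for $\delta$.* Given $H^{(j)}$, the variable $\xi_j$ is centered. By (3) and (1),
$$\mathbb E\big[|\xi_j|^p\,\big|\,H^{(j)}\big]\le C\Big(\frac{1+\operatorname{Im}s^{(j)}}{M}\Big)^{p/2}.\tag{7}$$
Put $Q=|z+s+m|$. Then $Q\ge c+\operatorname{Im}s$, so (2) gives $(1+\operatorname{Im}s^{(j)})^{1/2}\le CQ$. By (7) and (2), the variables $e_j=|\varepsilon_j|/Q$ therefore satisfy
$$\|e_j\|_p\le CM^{-1/2}.\tag{8}$$

By (6), $1+(z+s)G_{jj}=-\varepsilon_jG_{jj}$. Since $|z+s|\le Q+1$, this shows that $e_j|G_{jj}|\le C(1+|G_{jj}|)$. The average of the left side over $j$ is $1+zs+s^2=\delta\,(z+s+m)$. Hence, for every $K\ge2$,
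$$|\delta|\le\langle e_j|G_{jj}|\rangle\le K\langle e_j\rangle+C\big\langle|G_{jj}|\mathbf 1_{|G_{jj}|>K}\big\rangle.\tag{9}$$

*Step 2: the tail of $G_{jj}$.* Fix $q>1$ and let
$$A=\sup_{z\in D_c,\ j}\,(N\eta)^q\,\mathbb P(|G_{jj}(z)|>2).$$
Since $|G_{jj}|\le1/\eta$, only $\eta\le1/2$ contributes, and $A$ is finite. For $u\ge2$, the event $|G_{jj}(x+\mathrm i\eta)|>u$ implies $|G_{jj}(x+\mathrm iu\eta/2)|>2$, by (2). So on $D_c$,
$$\mathbb P(|G_{jj}|>u)\le A(uN\eta/2)^{-q},\qquad \mathbb E|G_{jj}|\mathbf 1_{|G_{jj}|>K}\le CAK^{1-q}(N\eta)^{-q},\tag{10}$$
where the second bound follows by integrating the first.

Suppose that $|G_{jj}|>2$ and $|\delta|\le1/4$. Then $r=|z+s|=|\delta-1/m|\ge3/4$, and (6) gives
$$e_j\ge\frac{r-1/2}{r+1}\ge\frac17.$$
Thus $\mathbb P(|G_{jj}|>2)\le\mathbb P(e_j\ge1/7)+\mathbb P(|\delta|>1/4)$. Bound $|\delta|$ by (9) and apply Markov's inequality, using (8) with $p=2q$ and (10). For $\eta\le1/2$ we get
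$$\mathbb P(|G_{jj}|>2)\le C\big(K^{2q}+AK^{1-q}\big)(N\eta)^{-q}.$$
Therefore $A\le CK^{2q}+CK^{1-q}A$, with $C$ independent of $K$ and $N$. Choosing $K$ so that $CK^{1-q}\le1/2$ shows that $A$ is bounded uniformly in $N$.

As $q$ is arbitrary, (10) now gives $\|G_{jj}\|_p\le C$ for all $p$. The first inequality in (9), with (8) and Cauchy–Schwarz, gives $\|\delta\|_p\le CM^{-1/2}$. By (7) and (2), the same bound then holds for $\xi_j$ and for $w_j=\delta+\varepsilon_j$.

*Step 3: the second moment.* By (6), $G_{jj}=m+mw_jG_{jj}=m+m^2w_j+m^2w_j^2G_{jj}$. Averaging over $j$,
$$(1-m^2)\delta=m^2\langle\xi_j\rangle+m^2\big\langle s^{(j)}-s+w_j^2G_{jj}\big\rangle.\tag{11}$$
Multiply by $\bar\delta$ and take expectations. The last average has $L^2$ norm at most $C/M$, so it contributes $O(M^{-3/2})$. Since $\xi_j$ is centered given $H^{(j)}$,
$$|\mathbb E\,\xi_j\bar\delta|=\big|\mathbb E\,\xi_j\overline{(s-s^{(j)})}\big|\le CM^{-3/2}.$$
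With (5), this gives $\mathbb E|\delta|^2\le CM^{-3/2}$.

*Step 4: the derivative.* The function $b$ is positive and harmonic. By Harnack's inequality, the circle of radius $\eta/2$ about $z$ lies in $D_{c/3}$. Cauchy's formula and Step 2 give $\mathbb E|s'-m'|\le CM^{-1/2}/\eta\le CNM^{-3/2}$. Finally, $|m'|\le C$ by (5). ∎

## 4. The martingale

Let $|E|\le2-\kappa$. Write $E=-2\cos\theta$ with $\theta\in(0,\pi)$, and put $\omega=e^{\mathrm i\theta}$. Then $\sin\theta$ is bounded below in terms of $\kappa$, and
$$\pi F(E)=\theta-\tfrac12\sin2\theta.$$

For $0\le k\le N$, let $H_k$ be the top left $k\times k$ corner of $H$. Let $\mathbb E_k$ denote conditional expectation given $H_k$. Put $t=k/N$ and
$$z_k=E+(1-t)\omega=-\bar\omega-t\omega.$$
For $k<N$, let $v_k$ consist of the first $k$ entries of column $k+1$ of $H$, and define
$$G_k=(H_k-z_k)^{-1},\qquad s_k=N^{-1}\operatorname{tr}G_k,\qquad \delta_k=s_k-t\omega,$$
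$$\zeta_k=v_k^*G_kv_k-s_k-H_{k+1,k+1},\qquad X_k=\operatorname{Im}(\omega\zeta_k).$$
For $k=0$, traces and quadratic forms are zero. Each $X_k$ is a function of $H_{k+1}$ with $\mathbb E_kX_k=0$, so the $X_k$ are martingale differences.

We write $Y=O_1(r)$ if $\mathbb E|Y|\le Cr$. All sums over $k$ run from $0$ to $N-1$.

**Proposition 3.** *Uniformly in $|E|\le2-\kappa$,*
$$\pi\big(\mathcal N(E)-NF(E)\big)=\sum_kX_k+O_1(1),$$
$$\sum_k\mathbb E_kX_k^2=\frac{\log N}\beta+O_1(1),\qquad \sum_k\mathbb E|X_k|^3\le C.$$

The proof follows the argument of $\det G_k$ as $k$ grows. Adding a row produces a term $\operatorname{Im}(\omega\delta_k)$ that is not a martingale difference. The path $z_k$ is chosen so that moving the spectral parameter cancels this term exactly.

**Proof.** Put $M_k=\min(k+1,N-k)$ and $r_k=N^{-1}+M_k^{-3/2}$. Note that $\sum_kr_k\le C$.

*Step 1: estimates along the path.* Since $N\operatorname{Im}z_k=(N-k)\sin\theta$, the first identity in (1) gives
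$$W_k:=\frac{\operatorname{tr}G_kG_k^*}{N^2}=\frac1{N-k}-\frac1N+\frac{\operatorname{Im}\delta_k}{(N-k)\sin\theta}.\tag{12}$$
We claim that
$$\|\delta_k\|_p+\|\zeta_k\|_p\le CM_k^{-1/2},\tag{13}$$
$$|\delta_k|^2+\frac{|\operatorname{tr}G_k^2|}{N^2}+\frac1{N^2}\sum_j|(G_k)_{jj}|^2=O_1(r_k).\tag{14}$$

The case $k=0$ is trivial. For $k\ge1$, consider the $k\times k$ Wigner matrix $\hat H=t^{-1/2}H_k$ at the point $\hat z=t^{-1/2}z_k$, and mark its associated quantities by hats. The formula for $z_k$ shows that $m(\hat z)=t^{1/2}\omega$. Hence
$$b(\hat z)=t^{-1/2}\sin\theta\ge\sin\theta,\qquad \hat M\ge k(1-t)\sin\theta\ge\tfrac14M_k\sin\theta.$$
So Proposition 2 applies, with $c$ depending only on $\kappa$. Since $\hat G=t^{1/2}G_k$,
$$\delta_k=t^{1/2}(\hat s-m(\hat z)),\qquad \frac{\operatorname{tr}G_k^2}N=\hat s',\qquad \frac1N\sum_j|(G_k)_{jj}|^2=\frac1k\sum_j|\hat G_{jj}|^2.$$
This proves (14) and the bound on $\delta_k$ in (13). The bound on $\zeta_k$ follows from (3) and (12).

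*Step 2: the variance.* Apply (4) conditionally on $H_k$, with $B=G_k/N$ and $B'=B$ or $B^*$. The independent diagonal entry adds $O(1/N)$. By (12)–(14),
$$\mathbb E_k\zeta_k^2=O_1(r_k),\qquad \mathbb E_k|\zeta_k|^2=\frac2{\beta(N-k)}+O_1(r_k).\tag{15}$$
As $X_k^2=\frac12|\zeta_k|^2-\frac12\operatorname{Re}(\omega^2\zeta_k^2)$, we obtain
$$\mathbb E_kX_k^2=\frac1{\beta(N-k)}+O_1(r_k).$$
Summing proves the second assertion of the proposition. The third follows from (13).

*Step 3: the cancellation.* Take all arguments in $(-\pi,\pi]$, and let $f(u)=-\arg(1-u)$. For every $u\ne1$,
$$|f(u)-\operatorname{Im}u|\le C\min(|u|,|u|^2),\qquad |f(u)-\operatorname{Im}(u+u^2/2)|\le C|u|^3.\tag{16}$$
For $|u|\le1/2$ this is Taylor's theorem, and otherwise it follows from $|f|\le\pi$. Moreover,
$$\arg\frac w{1-u}-\arg w=f(u)\qquad\text{if }\operatorname{Im}w>0\text{ and }\operatorname{Im}\frac w{1-u}\ge0,\tag{17}$$
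because the left side then lies in $(-\pi,\pi)$.

For $\operatorname{Im}z>0$, define the phase
$$\Theta_k(z)=\sum_{\lambda}\arg\frac1{\lambda-z},$$
where $\lambda$ runs over the eigenvalues of $H_k$ with multiplicity. In particular, $\Theta_0=0$.

First add a row. Let $g(z)$ be the last diagonal entry of $(H_{k+1}-z)^{-1}$. Then
$$\Theta_{k+1}(z)-\Theta_k(z)=\arg g(z)\in(0,\pi).\tag{18}$$
Indeed, the two sides agree modulo $2\pi$ by (1). Both are continuous in the upper half-plane, and both tend to $\pi/2$ as $z\to\mathrm i\infty$. By Schur's formula, $1/g(z_k)=-z_k-s_k-\zeta_k=\bar\omega-\delta_k-\zeta_k$. Thus $g(z_k)=\omega/(1-u_k)$ with $u_k=\omega(\delta_k+\zeta_k)$. Setting $R_k=f(u_k)-\operatorname{Im}u_k$, we get from (17)
$$\Theta_{k+1}(z_k)-\Theta_k(z_k)=\theta+\operatorname{Im}(\omega\delta_k)+X_k+R_k.\tag{19}$$

Next move the spectral parameter. We have $z_{k-1}=z_k+\omega/N$. So if $w=(\lambda-z_k)^{-1}$, then $(\lambda-z_{k-1})^{-1}=w/(1-\omega w/N)$. Apply (17) and (16) to each eigenvalue of $H_k$, noting that $|w|/N\le C/(N-k)$. By (12)–(14),
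$$\begin{aligned}\Theta_k(z_{k-1})-\Theta_k(z_k)&=\operatorname{Im}(\omega s_k)+O\Big(\frac{|\operatorname{tr}G_k^2|}{N^2}+\frac{W_k}{N-k}\Big)\\&=\frac kN\sin2\theta+\operatorname{Im}(\omega\delta_k)+O_1(r_k).\end{aligned}\tag{20}$$

Subtract (20) from (19). The terms $\operatorname{Im}(\omega\delta_k)$ cancel, and the left sides telescope when we sum over $k$. Since $\sum_k(\theta-\frac kN\sin2\theta)=\pi NF(E)+O(1)$,
$$\Theta_N(z_{N-1})=\pi NF(E)+\sum_kX_k+\sum_kR_k+O_1(1).\tag{21}$$

*Step 4: the remainders.* By (16), $\mathbb E_k\zeta_k=0$ and (13)–(15),
$$\mathbb E_kR_k=\tfrac12\operatorname{Im}\big[\omega^2(\delta_k^2+\mathbb E_k\zeta_k^2)\big]+O(\mathbb E_k|u_k|^3)=O_1(r_k).$$
The martingale differences $R_k-\mathbb E_kR_k$ are orthogonal. Their variances are at most $C\,\mathbb E|u_k|^4\le CM_k^{-2}$, and these bounds have a bounded sum. Hence $\sum_kR_k=O_1(1)$.

*Step 5: from the phase to the count.* Let $\lambda$ be an eigenvalue of $H_{N-1}$, and let $w=(\lambda-z_{N-1})^{-1}$. If $\lambda\ne E$, then $(\lambda-E)^{-1}=w/(1+\omega w/N)$. So (17) and (16) give
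$$\pi\mathbf 1_{\lambda\le E}-\arg w=-\operatorname{Im}(\omega w/N)+O(|w/N|^2).$$
This also holds for $\lambda=E$, since then $|w|=N$.

Sum over $\lambda$. By interlacing, the counting functions of $H_{N-1}$ and $H$ differ by at most $1$. By (18), their phases differ by at most $\pi$. Therefore
$$|\pi\mathcal N(E)-\Theta_N(z_{N-1})|\le2\pi+|s_{N-1}|+CW_{N-1}=O_1(1),$$
by (12) and (13). With (21) and Step 4, this proves the first assertion. ∎

## 5. Proof of Theorem 1

By Proposition 3, the martingale central limit theorem applies to $X_k/\sqrt{\log N}$, with $\sigma^2=1/\beta$. The error $O_1(1)/\sqrt{\log N}$ tends to zero in probability. This proves the statement about $\mathcal N(E_N)$ for every sequence $E_N$ in a compact subset of $(-2,2)$.

Now fix $y\in\mathbb R$ and take
$$E_N=\gamma_i+\frac{y\sqrt{\log N}}{\pi N\rho(\gamma_i)}.$$
For large $N$ these points lie in such a compact set, and $NF(E_N)=i+y\sqrt{\log N}/\pi+o(1)$. Since $\lambda_i\le E_N$ exactly when $\mathcal N(E_N)\ge i$,
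$$\mathbb P(\lambda_i\le E_N)=\mathbb P\Big(\frac{\pi(\mathcal N(E_N)-NF(E_N))}{\sqrt{\log N}}\ge-y+o(1)\Big)\longrightarrow\mathbb P(Z\le y),$$
where $Z$ is a centered Gaussian of variance $1/\beta$. As $\pi\rho(\gamma_i)=\sqrt{1-\gamma_i^2/4}$, this is the statement about $\lambda_i$. ∎

## 6. Addendum: $4+\alpha$ moments suffice

**Theorem 4.** *Theorem 1 remains true if the bounds on all moments are replaced by $\mathbb E|x_{jl}|^{4+\alpha}\le\mu$, for some fixed $\alpha>0$ and $\mu<\infty$.*

**Proof.** We may assume $\alpha\le2$. Fix $p=2+\alpha/2\in(2,3]$ and $q=p/2\in(1,3/2]$. Then (3) holds for this $p$. For $n=2,3$, put $\phi_n(x)=\min(|x|,|x|^n)$. These functions satisfy $\phi_n(x+y)\le C(\phi_n(x)+\phi_n(y))$ and $\phi_3(x)\le|x|^p$.

*Changes in Section 3.* The proofs of (7)–(10) and of $A\le C$ are unchanged for these $p$ and $q$. So $\Gamma_j=|G_{jj}|\mathbf 1_{|G_{jj}|>2}$ satisfies $\mathbb E\Gamma_j\le CM^{-q}$. Using $|G_{jj}|^2\le4+\Gamma_j/\eta$, and (9) with $K=2$, we obtain
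$$\mathbb E|G_{jj}|^2\le C(1+NM^{-q}),\qquad \mathbb E|\delta|\le CM^{-1/2},\qquad \mathbb E\phi_3(\delta)\le CM^{-q}.$$
The middle bound gives the same estimate on $s'$ as before. With (7), it also gives $\mathbb E|\xi_j|\le CM^{-1/2}$.

Use $\phi_3(\xi_j)\le|\xi_j|^p$ when $|s^{(j)}-m|\le1$, and $\phi_3(\xi_j)\le|\xi_j|$ otherwise. Then (7) gives
$$\mathbb E[\phi_3(\xi_j)\mid H^{(j)}]\le CM^{-q}+C\phi_3(s^{(j)}-m).$$
With (2), this yields $\mathbb E\phi_3(w_j)\le CM^{-q}$. Treating $|w_j|\le1/2$ and $|w_j|>1/2$ separately in (6), we also have
$$|m^2w_j^2G_{jj}|=|G_{jj}-m-m^2w_j|\le C\phi_2(w_j)+\Gamma_j.$$

Now multiply (11) by $\psi(\delta)$ instead of $\bar\delta$, where $\psi(x)=\bar x/\max(1,|x|)$. This function is $1$-Lipschitz, so $|\mathbb E\,\xi_j\psi(\delta)|\le CM^{-3/2}$ as before. It also satisfies
$$|\psi(x)|=\min(1,|x|),\qquad x\psi(x)=\phi_2(x),\qquad |\psi(x)|\phi_2(y)\le\phi_3(x)+\phi_3(y).$$
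So the remaining terms in (11) contribute $O(M^{-q})$, and $\mathbb E\phi_2(\delta)\le CM^{-q}$.

*Changes in Section 4.* Take $r_k=N^{-1}+M_k^{-q}$, which still has a bounded sum. Rescaling gives $\mathbb E|\delta_k|\le CM_k^{-1/2}$. It also gives (14), with $\phi_2(\delta_k)$ in place of $|\delta_k|^2$. These bounds suffice for (15), the sum of the conditional variances, (21) and Step 5. It remains to treat Step 4 and the moment bound on $X_k$.

Let $I_k=\mathbf 1_{|\delta_k|\le1}$, which is a function of $H_k$. When $I_k=0$, (3) and (12) give $\mathbb E_k|\zeta_k|^2\le C|\delta_k|=C\phi_2(\delta_k)$. Since $|R_k|\le C|u_k|$,
$$(1-I_k)\big(|X_k|+X_k^2+|R_k|\big)=O_1(r_k).$$
We may therefore replace $X_k$ by the martingale difference $I_kX_k$, and $R_k$ by $I_kR_k$.

When $I_k=1$, we have $\mathbb E_k|\zeta_k|^p\le CM_k^{-q}$ and $|\delta_k|^p\le|\delta_k|^2=\phi_2(\delta_k)$. Hence
$$I_k\big(|\delta_k|^2+|u_k|^p+|X_k|^p\big)=O_1(r_k).$$
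The second bound in (16) holds with $|u|^p$ in place of $|u|^3$, by the same proof. The first gives $R_k^2\le C|u_k|^p$. So Step 4 yields $\sum_kI_kR_k=O_1(1)$. Finally, $\sum_k\mathbb E|I_kX_k|^p\le C$, and Section 5 applies to $I_kX_k$. ∎

## References

- [B] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
- [BM] P. Bourgade and K. Mody, Gaussian fluctuations of the determinant of Wigner matrices, *Electron. J. Probab.* 24 (2019), no. 96.
- [BS] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
- [C] C. Campbell, Counting fluctuations in the GOE-GUE crossover, arXiv:2611.29135.
- [CMS] C. Cacciapuoti, A. Maltsev and B. Schlein, Bounds for the Stieltjes transform and the density of states of Wigner matrices, *Probab. Theory Related Fields* 163 (2015).
- [DV] S. Dallaporta and V. Vu, A note on the central limit theorem for the eigenvalue counting function of Wigner matrices, *Electron. Commun. Probab.* 16 (2011).
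- [G] J. Gustavsson, Gaussian fluctuations of eigenvalues in the GUE, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).
- [GNT] F. Götze, A. Naumov and A. Tikhomirov, Local semicircle law under moment conditions. Part I: The Stieltjes transform, arXiv:1510.07350.
- [HL] J. Huang and B. Landon, Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential, arXiv:1612.06306.
- [LLS] B. Landon, P. Lopatto and P. Sosoe, Single eigenvalue fluctuations of general Wigner-type matrices, arXiv:2105.01178.
- [LP] G. Lambert and E. Paquette, Bulk asymptotics of the Gaussian $\beta$-ensemble characteristic polynomial, arXiv:2508.01458.
- [LS] B. Landon and P. Sosoe, Applications of mesoscopic CLTs in random matrix theory, arXiv:1811.05915.
- [O] S. O'Rourke, Gaussian fluctuations of eigenvalues in Wigner random matrices, *J. Stat. Phys.* 138 (2010).
- [TV1] T. Tao and V. Vu, Random matrices: universality of local eigenvalue statistics, *Acta Math.* 206 (2011).
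- [TV2] T. Tao and V. Vu, A central limit theorem for the determinant of a Wigner matrix, arXiv:1111.6300.
- [vSW] P. von Soosten and S. Warzel, Random characteristics for Wigner matrices, arXiv:1906.10677.
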